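\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Om}{\overline{\mathcal{O}(m)}_\infty}
\newcommand{\Tp}{\overline{T\p^1}_\infty}
\newcommand{\re}{\operatorname{Re}}

\title{On the zeta function of the singular Laplacian $\Delta_{\Om}$:\\
a short proof of Hajli's formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\zeta_m$ be the zeta function of the Laplacian defined by the canonical
metrics on $\p^1$ and on $\mathcal O(m)$, $m\geq0$. Hajli proved that $\zeta_m$
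continues analytically to $s=0$, with
\begin{align*}
\zeta_m(0)&=-\frac23-\frac m2,\\
\zeta_m'(0)&=4\zeta_\Q'(-1)-\frac16-\log\frac{(m+2)^{m+1}}{((m+1)!)^2}.
\end{align*}
We give a short proof. Up to a negligible error, the logarithms of the
characteristic functions of the Fourier modes form a telescoping sum, from which
both values can be read off.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{H1}, Hajli attached a Laplacian $\Delta_{\Om}$ to the canonical metrics
\[
\omega_\infty=\frac{i}{2\pi}\frac{dz\wedge d\bar z}{\max(1,|z|)^4},
\qquad h_\infty(f,f)=\frac{|f|^2}{\max(1,|z|)^{2m}}
\]
on $\p^1$ and $\mathcal O(m)$, and described its spectrum by Bessel functions. In
\cite{H2} he studied the series $\zeta_m(s)=\sum\lambda^{-s}$, taken over the
nonzero eigenvalues with multiplicity. Our aim is to simplify the proof of the main
theorem of that paper.

For smooth metrics on a line bundle over a curve, the heat kernel expansion
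continues the zeta function to $s=0$, and the derivative there is the analytic
torsion of Ray and Singer \cite{RS}. The canonical metrics are not differentiable
along $|z|=1$, so two definitions of the torsion are possible. One can take the
limit $T_g$ of the torsions of smooth approximations, or one can continue $\zeta_m$
itself. Hajli's theorem computes both and shows that they agree.

The proof in \cite{H2} rests on a regularization theorem for families of zeta
functions, which extends work of Voros \cite{Vo} and Spreafico \cite{Sp} and is
proved by iterated Mellin and contour integrals. To apply it, Hajli establishes
interlacing properties and lower bounds for the eigenvalues. He then treats
separately the high and the low Fourier modes, and the cases $m=0$, $m$ even and $m$
odd. In \cite{H3} he approaches the equality $\zeta_m'(0)=T_g$ in a second way,
through an approximation theory for heat operators.

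The earlier work closest to our method is Dowker's \cite[\S\S4--6]{Do}. It concerns
the Dirichlet and Neumann problems on the disc, which together amount to the case
$m=0$ (see also \cite{BGKE}). Following Voros, Dowker obtains $\zeta'(0)$ as the
constant term at infinity of the logarithm of a Weierstrass product. He inserts the
Debye--Olver expansion of the Bessel functions and evaluates the resulting sums one
by one, using the Watson--Kober formula. We start from the same principle. Our
observation is that, once the Fourier index is centred at $m/2$, one estimate covers
all the modes and all $m$, and expresses the contribution of a mode as a difference
$\Phi(\nu+\frac12)-\Phi(\nu-\frac12)$ of an elementary function. This is an explicit
case of the Euler--Maclaurin midpoint formula. The sum over the modes then
telescopes, and neither a regularization of families nor an estimate of individual
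eigenvalues is needed.

Write $\zeta_\Q$ for the Riemann zeta function, and put
\[
V_m=\prod_{a=0}^m\frac{m+2}{(a+1)(m-a+1)}=\frac{(m+2)^{m+1}}{((m+1)!)^2}.
\]

\begin{theorem}[Hajli]\label{main}
Let $m\geq0$ be an integer. The series $\zeta_m(s)$ converges for $\re s>1$. It
continues meromorphically to $\re s>-\frac12$, where its only pole is a simple pole
at $s=1$, of residue $2$. Moreover
\[
\zeta_m(0)=-\frac23-\frac m2,\qquad
\zeta_m'(0)=4\zeta_\Q'(-1)-\frac16-\log V_m=T_g\bigl(\Tp;\Om\bigr).
\]
\end{theorem}

The two sides of the last equality are computed independently.
Section~\ref{sec:torsion} fixes the notation and computes $T_g$. It follows the route
of \cite{H2}, using the anomaly formula for smooth metrics and the Fubini--Study
spectrum, and is included for completeness. Section~\ref{sec:zeta} contains the new
proof. Apart from standard analysis, it uses only Barnes's asymptotic formula for
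$\prod j!$ and the facts on Bessel functions in the appendix. No result of
\cite{H1,H2,H3} is assumed; in particular we derive the spectrum.

\section{The generalized analytic torsion of the canonical metrics}\label{sec:torsion}

\subsection{Metrics and Laplacians}

We identify sections of $\mathcal O(m)$ with functions of the affine coordinate $z$,
and write $dA$ for Lebesgue measure. Put
\[
\omega_{FS}=\frac{dA}{\pi(1+|z|^2)^2},\qquad h_{FS}=(1+|z|^2)^{-m}.
\]
Two continuous real functions $\sigma,\psi$ on $\p^1$ define metrics
$\omega=e^\sigma\omega_{FS}$ and $h=e^\psi h_{FS}$. Their Laplacian is the
nonnegative self-adjoint operator defined by the norm and the quadratic form
\[
\|f\|^2=\int|f|^2h\,\omega,\qquad
q(f)=\frac1\pi\int_\C|\partial_{\bar z}f|^2h\,dA,
\]
the form domain being the Sobolev space of $H^1$ sections. Both expressions are
comparable with their Fubini--Study versions, so $q$ is closed and the resolvent is
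compact. The canonical metrics, and the operator $\Delta_{\Om}$, correspond to
\[
(\sigma,\psi)=(2\varphi,m\varphi),\qquad
\varphi=\log\frac{1+|z|^2}{\max(1,|z|^2)}.
\]

\subsection{The Quillen metric and the value of $T_g$}

For smooth $\sigma,\psi$, let $T(\sigma,\psi)$ be the derivative at $0$ of the zeta
function of the Laplacian. The logarithm of the Quillen metric is
\[
Q(\sigma,\psi)=T(\sigma,\psi)+\log\det\bigl(\langle z^a,z^{a'}\rangle\bigr)_{0\leq a,a'\leq m}.
\]
With $dd^c=\frac i{2\pi}\partial\bar\partial$, the Chern forms of $\mathcal O(m)$
and $T\p^1$ are $c_h=m\omega_{FS}-dd^c\psi$ and $c_\omega=2\omega_{FS}-dd^c\sigma$.
The anomaly formula \cite[Theorem 1.23]{BGS} states that, in a smooth family of
smooth metrics,
\[
\dot Q=\int\dot\psi\,\bigl(c_h+\tfrac12c_\omega\bigr)
+\int\dot\sigma\,\bigl(\tfrac12c_h+\tfrac16c_\omega\bigr).
\]
Put $E(\psi,\sigma)=-\int\psi\,dd^c\sigma$. Integrating along $(t\sigma,t\psi)$, we get
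\begin{equation}\label{anomaly}
Q(\sigma,\psi)-Q(0,0)=\int\Bigl((m+1)\psi+\bigl(\tfrac m2+\tfrac13\bigr)\sigma\Bigr)\omega_{FS}
+\frac{E(\psi,\psi)+E(\psi,\sigma)}2+\frac{E(\sigma,\sigma)}{12}.
\end{equation}

The number $T_g$ is defined as the limit of $T(\sigma_k,\psi_j)$ as $j,k\to\infty$,
for smooth functions $\sigma_k\to2\varphi$ and $\psi_j\to m\varphi$ converging
uniformly. The metrics on $\mathcal O(m)$ are required to be semipositive, and those
on $T\p^1$ to be quotients of uniformly convergent smooth semipositive metrics on two
fixed line bundles.

\begin{proposition}\label{Tg}
This limit exists, and $T_g\bigl(\Tp;\Om\bigr)=4\zeta_\Q'(-1)-\frac16-\log V_m$.
\end{proposition}

\begin{proof}
We first recover the known value of $Q(0,0)$ (see \cite{Ko,We}). Put $p=m+1$. The
nonzero Fubini--Study eigenvalues are $k(k+p)$, $k\geq1$, with multiplicity $2k+p$.
Multiply the identity
\[
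2\bigl(k(k+p)\bigr)^{-s}=k^{-2s}+(k+p)^{-2s}-\bigl(k^{-s}-(k+p)^{-s}\bigr)^2
\]
by $k+\frac p2$ and sum over $k$. Since
$k^{-s}-(k+p)^{-s}=spk^{-s-1}(1+O(1/k))$ locally uniformly in $s$, the zeta function is
\[
2\zeta_\Q(2s-1)-\sum_{j=1}^p\bigl(j-\tfrac p2\bigr)j^{-2s}-p^2s^2\zeta_\Q(2s+1)+s^2r(s),
\]
with $r$ holomorphic for $\re s>-\frac12$. Hence
$T(0,0)=4\zeta_\Q'(-1)+\sum_{j=1}^p(2j-p)\log j-p^2/2$. The Gram determinant is
$\prod_{a=0}^m\bigl(a!\,(m-a)!/p!\bigr)=\prod_{j=1}^pj^{\,p-2j}$, so
\[
Q(0,0)=4\zeta_\Q'(-1)-\tfrac12(m+1)^2.
\]

The mass of a semipositive Chern form is the degree of the bundle. The measures
$dd^c\psi_j$ and $dd^c\sigma_k$ therefore have bounded total variation, and converge
weakly to $m\,dd^c\varphi$ and $2\,dd^c\varphi$. So we may pass to the limit in
\eqref{anomaly}. Now $dd^c\varphi$ is $\omega_{FS}$ minus the uniform probability
measure on $|z|=1$, whence
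\[
\int\varphi\,\omega_{FS}=2\int_0^1\frac{\log(1+u)}{(1+u)^2}\,du=1-\log2,
\qquad E(\varphi,\varphi)=2\log2-1.
\]
It follows that
\[
\lim Q(\sigma_k,\psi_j)=Q(0,0)+\bigl(m^2+2m+\tfrac23\bigr)
\Bigl(\int\varphi\,\omega_{FS}+\tfrac12E(\varphi,\varphi)\Bigr)
=4\zeta_\Q'(-1)-\tfrac16.
\]
Finally, for the canonical metrics the monomials are orthogonal and
$\|z^a\|^2=\frac1{a+1}+\frac1{m-a+1}$. Thus the Gram determinants tend to $V_m$.
\end{proof}

\section{Regularization by a telescoping sum}\label{sec:zeta}

\subsection{Zeta functions and infinite products, after Voros}

We use the following real-variable form of the principle in \cite{Vo,Do}.

\begin{lemma}\label{mellin}
Let $\lambda$ run through a sequence of positive numbers tending to infinity.
Suppose that, as $u\to+\infty$,
\[
D(u):=\sum_\lambda\Bigl(\frac u\lambda-\log\Bigl(1+\frac u\lambda\Bigr)\Bigr)
=2u\log u+Cu-A\log u-B+O(u^{-1/2}).
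\]
Then $\zeta(s)=\sum\lambda^{-s}$ converges for $\re s>1$ and continues
meromorphically to $\re s>-\frac12$. Its only pole there is $s=1$, which is simple
with residue $2$, and $\zeta(0)=A$, $\zeta'(0)=B$.
\end{lemma}

\begin{proof}
The terms of $D$ are positive. As $D(u)$ is finite for large $u$, we have
$\sum\lambda^{-2}<\infty$, and so $D(u)=O(u^2)$ for all $u>0$. For $1<\re s<2$,
\[
\int_0^\infty\bigl(v-\log(1+v)\bigr)v^{-s-1}dv
=\frac1s\int_0^\infty\frac{v^{1-s}}{1+v}\,dv=-\frac\pi{s\sin\pi s}.
\]
By Tonelli's theorem for real $s$, and then Fubini's, $\zeta(s)$ converges absolutely
in this strip, and
\[
\zeta(s)=-\frac{s\sin\pi s}\pi\int_0^\infty D(u)u^{-s-1}du
=\frac{s\sin\pi s}\pi\Bigl(\frac A{s^2}+\frac Bs-\frac2{(s-1)^2}-\frac C{s-1}+r(s)\Bigr).
\]
Here we have integrated the four explicit terms over $[1,\infty)$, and the remainder
$r$ is holomorphic for $-\frac12<\re s<2$. All the assertions follow.
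\end{proof}

\subsection{The family of characteristic functions}

For $n\in\Z$ let $F_n(x)=I_n(2x)$, where $I_n$ is the modified Bessel function. For
$a\in\Z$ put
\[
b=m-a,\qquad G_a=F_{a+1}F_b+F_aF_{b+1},
\]
and let $c_ax^{e_a}$ be the first nonzero term of the Taylor series of $G_a$. By
rotation invariance, $\Delta_{\Om}$ is the orthogonal sum of its restrictions to the
\emph{modes} $f=U(r)e^{ia\theta}$, $a\in\Z$. Let $\Lambda_a$ be the set of nonzero
eigenvalues in mode $a$. The next lemma recovers the spectrum found in \cite{H1}.

\begin{lemma}\label{spectrum}
Each $\lambda\in\Lambda_a$ has multiplicity one in mode $a$, and
\[
G_a(x)=c_ax^{e_a}\prod_{\lambda\in\Lambda_a}\Bigl(1+\frac{x^2}\lambda\Bigr).
\]
\end{lemma}

\begin{proof}
Describe a section by the two functions $f(z)$ and $g(w)=w^mf(1/w)$ on the unit disc
$\mathbb D$. Then
\[
\pi\|f\|^2=\int_{\mathbb D}\bigl(|f|^2+|g|^2\bigr)dA,\qquad
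\pi q(f)=\int_{\mathbb D}\bigl(|\partial_{\bar z}f|^2+|\partial_{\bar w}g|^2\bigr)dA.
\]
In mode $a$ we have $f=U(r)e^{ia\theta}$ and $g=W(r)e^{ib\theta}$. Two such $H^1$
functions glue to an $H^1$ section exactly when $U(1)=W(1)$.

Let $x\in\C^*$. An eigensection with eigenvalue $-x^2$ satisfies
$\partial_z\partial_{\bar z}f=x^2f$ in $\mathbb D$, and likewise for $g$. Hence
$U=C_1F_a(xr)$ and $W=C_2F_b(xr)$. By \eqref{rec},
$\partial_{\bar z}\bigl(F_a(xr)e^{ia\theta}\bigr)=xF_{a+1}(xr)e^{i(a+1)\theta}$. The
remaining conditions are the gluing condition and the vanishing of the boundary term
when $q$ is integrated by parts:
\[
C_1F_a(x)-C_2F_b(x)=0,\qquad C_1F_{a+1}(x)+C_2F_{b+1}(x)=0.
\]
This system has determinant $G_a(x)$. Its matrix is not zero, by \eqref{rec} and
because the nonzero zeros of $F_a$ are simple. So $G_a(x)=0$ if and only if
$-x^2\in\Lambda_a$, and the eigenspace is then a line. In particular the nonzero
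zeros of $G_a$ lie on $i\R^*$.

These zeros are simple. Indeed, by \eqref{ratio} the function
$G_a/(F_aF_b)=F_{a+1}/F_a+F_{b+1}/F_b$ has a pole at every nonzero zero of $F_aF_b$,
and such a zero has order at most two. At all other points of $i\R^*$ this function
has positive derivative.

Finally, $x^{-e_a}G_a(x)$ is an entire function of $x^2$ of order at most $\frac12$.
Hadamard's factorization theorem gives the product.
\end{proof}

We come to the main estimate. Put $\kappa=\frac{m+1}2$. For $x\geq1$, define
functions $R,\alpha,\tau$ of a real variable $\nu$ by
\begin{equation}\label{coordinates}
\nu=2x\sinh\alpha,\qquad R=2x\cosh\alpha=\sqrt{\nu^2+4x^2},\qquad\tau=\nu/R,
\end{equation}
and consider the odd function
\[
\Phi(\nu)=\tfrac32\nu R+\bigl(2x^2-\nu^2-\kappa^2+\tfrac16\bigr)\alpha-\tfrac1{12}\tau.
\]

\begin{proposition}\label{telescope}
For $x\geq x_0$, $a\in\Z$ and $\nu=a-\frac m2$,
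\[
\log\bigl(2\pi x\,G_a(x)\bigr)=\Phi\bigl(\nu+\tfrac12\bigr)-\Phi\bigl(\nu-\tfrac12\bigr)+O(R^{-2}),
\]
where $x_0$ and the implied constant depend only on $m$.
\end{proposition}

\begin{proof}
We show that both sides are equal to
\begin{equation}\label{common}
2R-2\nu\alpha+\frac1R\Bigl(\frac{\tau^2}{12}-\kappa^2\Bigr)+O(R^{-2}).
\end{equation}
Since $F_{-n}=F_n$, we have $G_a=\sum_\pm F_{\nu+\kappa\pm1/2}\,F_{\nu-\kappa\pm1/2}$.
In each product the two shifts of $\nu$ have sum $\pm1$, and their squares have sum
$2\kappa^2+\frac12$. Lemma~\ref{debye} therefore gives
\[
G_a(x)=\frac{e^{2R-2\nu\alpha}}{2\pi R}\sum_\pm e^{\mp\alpha}
\Bigl(1-\frac1R\Bigl(\frac{5\tau^2}{12}+\kappa^2\pm\frac\tau2\Bigr)+O(R^{-2})\Bigr).
\]
As $e^\alpha+e^{-\alpha}=R/x$ and $e^\alpha-e^{-\alpha}=\tau R/x$, the left side of
the proposition equals \eqref{common} once $x$ is large enough.

For the right side, use $R'=\tau$, $\alpha'=1/R$ and $\tau'=(1-\tau^2)/R$ to get
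\[
\Phi'=2R-2\nu\alpha+\frac1R\Bigl(\frac{1+\tau^2}{12}-\kappa^2\Bigr),
\qquad\Phi'''=-\frac2R+O(R^{-3}).
\]
By Taylor's formula,
$\Phi(\nu+\frac12)-\Phi(\nu-\frac12)=\Phi'(\nu)+\frac1{24}\Phi'''(\nu_1)$ for some
$\nu_1$ with $|\nu_1-\nu|\leq\frac12$. Since $|R(\nu_1)-R(\nu)|\leq\frac12$, this is
again \eqref{common}.
\end{proof}

\subsection{Application: proof of Theorem \ref{main}}

Fix $x\geq x_0$. Let $N$ be a positive integer and put $L=N+\kappa$. Below, $\sum_a$
and $\prod_a$ run over the $2L$ integers $-N\leq a\leq m+N$, and $o(1)$ refers to
$N\to\infty$ with $x$ fixed.

\medskip\noindent\emph{The telescoping sum.}
The intervals $[\nu-\frac12,\nu+\frac12]$, with $\nu=a-\frac m2$, tile $[-L,L]$.
Also $\sum_a(\nu^2+4x^2)^{-1}=O(1/x)$ uniformly in $N$. By
Proposition~\ref{telescope}, $\sum_a\log(2\pi xG_a(x))=2\Phi(L)+O(1/x)$. At $\nu=L$
we have
\[
LR=L^2+2x^2+o(1),\qquad\alpha=\log\frac Lx+\frac{x^2+o(1)}{L^2},\qquad\tau=1+o(1).
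\]
Hence, with $O(1/x)$ uniform in $N$,
\begin{equation}\label{top}
\sum_a\log\bigl(2\pi x\,G_a(x)\bigr)
=3L^2+4x^2-\tfrac16+\bigl(4x^2-2L^2-2\kappa^2+\tfrac13\bigr)\log\frac Lx+O(1/x)+o(1).
\end{equation}

\medskip\noindent\emph{The leading coefficients.}
The series \eqref{series} gives
\begin{align}
c_ax^{e_a}&=\frac{m+2}{(a+1)(b+1)}\,\frac{x^{m+1}}{a!\,b!}&&(0\leq a\leq m),\notag\\
G_{-k}(x)=G_{m+k}(x)&=\frac{x^{m+2k-1}}{(m+k)!\,(k-1)!}
\Bigl(1+\frac{2k+m+2}{k(k+m+1)}\,x^2+\cdots\Bigr)&&(k\geq1).\label{taylor}
\end{align}
Thus, with $S(n)=\prod_{j=0}^{n-1}j!$,
\[
\prod_ac_a=\frac{V_m}{S(L+\kappa)^2S(L-\kappa)^2},\qquad
\sum_a(e_a+1)=2L^2+2\kappa^2+2\kappa.
\]
Barnes's formula (\cite{Ba}; see also \cite[Appendix]{Vo}) states that
$\log S(n)=\beta(n)+o(1)$ as $n\to\infty$, where
\[
\beta(t)=\Bigl(\frac{t^2}2-\frac1{12}\Bigr)\log t-\frac34t^2+\frac t2\log2\pi+\zeta_\Q'(-1).
\]
Since $\beta''(t)=\log t+O(t^{-2})$, we have
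$\beta(L+\kappa)+\beta(L-\kappa)=2\beta(L)+\kappa^2\log L+o(1)$. Therefore
\begin{multline}\label{bottom}
\sum_a\log\bigl(2\pi x\,c_ax^{e_a}\bigr)
=3L^2+\bigl(-2L^2-2\kappa^2+\tfrac13\bigr)\log\frac Lx\\
+\bigl(2\kappa+\tfrac13\bigr)\log x+\log V_m-4\zeta_\Q'(-1)+o(1).
\end{multline}

\medskip\noindent\emph{Conclusion.}
Subtract \eqref{bottom} from \eqref{top}. By Lemma~\ref{spectrum},
\[
\sum_a\sum_{\lambda\in\Lambda_a}\log\Bigl(1+\frac{x^2}\lambda\Bigr)
=4x^2\Bigl(1+\log\frac Lx\Bigr)+A\log x^2+B+O(1/x)+o(1),
\]
where
\[
A=-\kappa-\frac16=-\frac23-\frac m2,\qquad B=4\zeta_\Q'(-1)-\frac16-\log V_m.
\]
By the same lemma and \eqref{taylor}, the sum $\sum_{\lambda\in\Lambda_a}1/\lambda$ is
finite for every $a$, and equals $2/k+O(k^{-2})$ for $a=-k$ and $a=m+k$. So there is
a constant $C_m$ such that
\[
\sum_a\sum_{\lambda\in\Lambda_a}\frac{x^2}\lambda=x^2(4\log L+C_m)+o(1).
\]
In the difference of these two double sums, $\log L$ cancels. Letting $N\to\infty$ and
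writing $u=x^2$, we find that the series with positive terms $D(u)$, formed from all
the nonzero eigenvalues, satisfies
\[
D(u)=2u\log u+(C_m-4)u-A\log u-B+O(u^{-1/2}).
\]
Lemma~\ref{mellin} gives all the assertions on $\zeta_m$, and Proposition~\ref{Tg}
identifies $B$ with $T_g$. \qed

\section{Appendix: a reminder on Bessel functions}

The functions $F_n(x)=I_n(2x)$ are given by
\begin{equation}\label{series}
e^{x(t+1/t)}=\sum_{n\in\Z}F_n(x)t^n,\qquad
F_n(x)=\sum_{k\geq0}\frac{x^{|n|+2k}}{k!\,(|n|+k)!}.
\end{equation}
Thus $F_{-n}=F_n$, $|F_n(x)|\leq e^{2|x|}$, and
\begin{equation}\label{rec}
F_n'(x)-\frac nxF_n(x)=2F_{n+1}(x).
\end{equation}
The nonzero zeros of $F_n$ are simple and purely imaginary. If they are written
$\pm i\xi_k$, then $F_n(x)=\frac{x^{|n|}}{|n|!}\prod_k(1+x^2/\xi_k^2)$; see
\cite[Chapter XV]{Wa}. With \eqref{rec} this gives
\begin{equation}\label{ratio}
\frac{2F_{n+1}(x)}{F_n(x)}=\frac{|n|-n}x+\sum_k\Bigl(\frac1{x-i\xi_k}+\frac1{x+i\xi_k}\Bigr).
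\end{equation}
The residues at the poles are positive, and so is the derivative at every other point
of $i\R^*$.

The next lemma is Debye's expansion (see \cite[Chapter 10, \S7]{Ol}) with a bounded
shift of the order. We include its proof, by Laplace's method, to show that it is
uniform in $\nu\in\R$.

\begin{lemma}\label{debye}
Fix $c\in\R$. In the notation \eqref{coordinates}, uniformly for $x\geq1$ and
$\nu\in\Z-c$,
\[
F_{\nu+c}(x)=\frac{e^{R-(\nu+c)\alpha}}{\sqrt{2\pi R}}
\Bigl(1+\frac1R\Bigl(\frac18-\frac{5\tau^2}{24}-\frac{c\tau+c^2}2\Bigr)+O(R^{-2})\Bigr).
\]
\end{lemma}

\begin{proof}
Cauchy's formula for \eqref{series} on the circle $t=e^{\alpha+i\theta}$ reads
\[
F_{\nu+c}(x)=\frac{e^{R-(\nu+c)\alpha}}{2\pi}\int_{-\pi}^\pi e^{-R(1-\cos\theta)}\cos P\,d\theta,
\qquad P=\nu(\theta-\sin\theta)+c\theta.
\]
Put $\theta=y/\sqrt R$ and $\delta=y^2/2-R(1-\cos\theta)$. On the range of
integration, $R(1-\cos\theta)\geq2y^2/\pi^2\geq y^2/5$. By Taylor's formula,
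\begin{align*}
\delta&=\frac{y^4}{24R}+O\Bigl(\frac{y^6}{R^2}\Bigr),&
0\leq\delta&\leq\frac{y^4}{24R},\\
P&=\frac{\tau y^3/6+cy}{\sqrt R}+O\Bigl(\frac{|y|^5}{R^{3/2}}\Bigr),&
|P|&\leq\frac{|y|^3+|cy|}{\sqrt R}.
\end{align*}
Since $e^\delta=1+\delta+O(\delta^2e^\delta)$ and $\cos P=1-P^2/2+O(P^4)$, the
integrand equals
\[
e^{-y^2/2}\Bigl(1+\frac1R\Bigl(\frac{y^4}{24}-\frac12\Bigl(\frac{\tau y^3}6+cy\Bigr)^2\Bigr)\Bigr)
+O\bigl(R^{-2}e^{-y^2/6}\bigr).
\]
Extending the integral of the main term from $|y|\leq\pi\sqrt R$ to $\R$ changes it
by $O(R^{-2})$. The Gaussian moments of orders $2,4,6$ are $1,3,15$, and the formula
follows.
\end{proof}

\end{document}
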